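\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The closest roots to the unit circle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial of degree $n$ with independent standard real Gaussian
coefficients. Michelen and Sahasrabudhe proved that the numbers
$n^2(|\zeta|-1)$, as $\zeta$ runs over the roots of $f$, form in the limit a
Poisson process of intensity $1/12$. We give a short proof, which applies the
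bounded convergence theorem to the Kac--Rice formula for the roots themselves.
The required bound on the integrand comes from one elementary inequality:
dividing a polynomial of degree $n$ by a monic linear factor increases its
$\ell^2$ norm by a factor of at most $n$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the zero set of the Kac polynomial
\[ f(z)=\sum_{m=0}^n \eps_m z^m, \]
whose coefficients $\eps_0,\ldots,\eps_n$ are independent standard real
Gaussians. The real zeros of $f$ were counted by Kac \cite{kac} in the 1940s.
The complex zeros gather at the unit circle, as was shown by \v{S}paro and
\v{S}ur \cite{SS}, and a typical one lies at distance of order $n^{-1}$ from it,
by work of Shepp and Vanderbei \cite{SV} and Ibragimov and Zeitouni \cite{IZ}.

The closest zeros are much closer than this. Shepp and Vanderbei conjectured
that they appear at distance of order $n^{-2}$ and that their distances obey
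Poisson statistics. Konyagin and Schlag \cite{KS} showed that zeros are unlikely
to appear at any smaller scale, and the conjecture was proved by Michelen and
Sahasrabudhe \cite{MS}. Conjugate roots have the same modulus, so, as in
\cite{MS}, we count each conjugate pair once and put
\[ \nu_n:=\sum_{\zeta\,:\,f(\zeta)=0,\ \im\zeta\geq 0}\delta_{n^2(|\zeta|-1)}. \]

\begin{theorem}[Michelen and Sahasrabudhe]\label{thm:main}
As $n\to\infty$, the point process $\nu_n$ converges in distribution, with
respect to the vague topology, to the Poisson process on $\R$ of constant
intensity $1/12$.
\end{theorem}

Applying this to the event $\nu_n([-t,t])=0$ gives the law of the smallest
distance.

\begin{corollary}
For each $t\geq 0$, the probability that every root of $f$ is at distance more
than $t/n^2$ from the unit circle tends to $e^{-t/6}$.
\end{corollary}

In this paper we give a short proof of Theorem~\ref{thm:main}. It uses only
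textbook results: the Kac--Rice formula, the method of moments and Kallenberg's
criterion for convergence of point processes. With no extra work it also keeps
track of the arguments of the roots, and so gives the following version, which
was anticipated in \cite{MS}.

\begin{theorem}\label{thm:joint}
The points $(n^2(|\zeta|-1),\arg\zeta)$, where $f(\zeta)=0$ and
$\im\zeta\geq0$, converge in the same sense to the Poisson process on
$\R\times[0,\pi]$ of constant intensity $1/(12\pi)$.
\end{theorem}

We know of two earlier proofs of Theorem~\ref{thm:main}. Both first replace the
roots by an auxiliary process defined on the unit circle, and must then show
that the two agree with high probability. Michelen and Sahasrabudhe use close
pairs of zeros of the real and imaginary parts of $f$. They compute moments by a
Kac--Rice formula, and most of their work goes into a uniform bound on its
integrand, which needs divided differences, a limiting Gaussian process and a
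decomposition into clusters. Cook, Nguyen, Yakir and Zeitouni \cite{CNYZ},
building on \cite{CN,YZ}, use the roots of linear approximations to $f$ on a
fine net. They show that only well separated tuples of net points matter, and
then prove quantitative decorrelation for such tuples. Their method also covers
sub-Gaussian coefficients, which ours does not.

From \cite{MS} we keep the plan of combining factorial moments with a uniform
bound on a Kac--Rice density. However, we need no auxiliary process, no net, no
estimate on the maximum of $f$ or its derivatives, and no distinction between
near and far points.

\subsection{A heuristic and an outline of the proof}

Let $\HH$ be the open upper half-plane and let $\rho_k=\rho_{k,n}$ be the
$k$-point correlation function of the roots of $f$ in $\HH$, which is defined at
\eqref{eq:rho} below. Leaving aside the real roots, the $k$th factorial moment
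of $\nu_n(U)$ is the integral of $\rho_k$ over the $k$th power of a thin region
of area about $\pi|U|n^{-2}$.

If we fix $k$ distinct angles, then the values of $(f,f')$ at these angles
become independent as $n\to\infty$, and a short calculation gives
$n^{-2k}\rho_k\to(12\pi)^{-k}$. Passing to the limit under the integral sign
would therefore give the Poisson moments $(|U|/12)^k$. This heuristic is
described in \cite[Section~1.1]{CNYZ}, where it is traced to \cite{SV} and where
short-range correlations are identified as a major obstacle to it. Indeed,
$\rho_k$ is a quotient whose numerator and denominator both vanish when two
points collide, or when a point reaches the real axis. Our main lemma removes
this obstacle.

\begin{lemma}\label{lem:bound}
Let $k\geq1$ and $n\geq 2k$. For all distinct $z_1,\ldots,z_k\in\HH$,
\[ \rho_k(z_1,\ldots,z_k)\leq k!\,(4k/\pi)^k\,n^{2k}. \]
\end{lemma}

To prove it, we compare the numerator with the denominator without finding the
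size of either. The numerator can be large only if there are polynomials $p_j$
of unit norm that vanish at $z_1,\ldots,z_k$ and have $|p_j'(z_j)|$ large. But
then $p_j(w)/(w-z_j)$ has norm at most $n$, is large at $z_j$, and vanishes at
the other points. So the values of $f$ at $z_1,\ldots,z_k$ can be moved one at a
time by small changes of the coefficients, and this says that the denominator is
large as well.

Correlation functions of Gaussian zeros are usually bounded near the diagonal by
extracting the order of vanishing, through divided differences or a compactness
argument; see Nazarov and Sodin \cite{NS}, Ancona and Letendre \cite{AL} and
Feng and Yao \cite{FY}. Dividing out a zero is a classical operation in Hilbert
spaces of analytic functions (see, for example, \cite{BR}), and Peres and
Vir\'ag \cite{PV} use a related idea when they describe the Gaussian power
series conditioned on zeros by means of Blaschke factors. We have not seen it
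used to prove a bound like Lemma~\ref{lem:bound}.

\subsection{Further directions}

Unlike the estimates in \cite{MS,NS}, Lemma~\ref{lem:bound} does not record the
repulsion between nearby zeros, and it would be interesting to know whether
repeated division recovers it. One could also ask for an analogue of the lemma
for non-Gaussian coefficients with a sufficiently regular density.

\section{Reduction to the non-real roots}

We begin by showing that the real roots do not contribute.

\begin{lemma}\label{lem:real}
For fixed $M>0$, the expected number of real roots $x$ of $f$ with
$\big||x|-1\big|\leq M/n^2$ is $O(1/n)$.
\end{lemma}

\begin{proof}
By Kac's formula \cite{kac}, the real roots have intensity
$\sqrt{ac-b^2}/(\pi a)$ at $x$, where $a=\E f(x)^2$, $b=\E f(x)f'(x)$ and
$c=\E f'(x)^2$. Since
\[ x^2c=\sum_{m=0}^n m^2x^{2m}\leq n^2a, \]
this intensity is at most $n/(\pi|x|)$. For large $n$ the set in question has
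length $4M/n^2$ and lies in $\{|x|\geq1/2\}$, so the lemma follows.
\end{proof}

\section{Moments and the Kac--Rice formula}

Write $(x)_k=x(x-1)\cdots(x-k+1)$. We use the following standard results. The
first is the method of moments \cite[Theorems~30.1 and~30.2]{billingsley} and
the second is a special case of Kallenberg's criterion
\cite[Theorem~4.7]{kallenberg}.

\begin{fact}\label{fact:poisson}\mbox{}
\begin{enumerate}
\item If random variables $N_n$ with values in $\{0,1,2,\ldots\}$ satisfy
$\E(N_n)_k\to\lambda^k$ for every $k\geq1$, then $N_n$ converges in distribution
to a Poisson variable of mean $\lambda$.
\item Let $\mu$ be a measure on $\R^d$ with bounded density and let $\xi_n$ be
point processes on $\R^d$. If $\PP(\xi_n(A)=0)\to e^{-\mu(A)}$ and
$\limsup_n\E\,\xi_n(A)\leq\mu(A)$ for every bounded Borel set $A$, then $\xi_n$
converges in distribution, with respect to the vague topology, to the Poisson
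process with intensity measure $\mu$.
\end{enumerate}
\end{fact}

We also use the Kac--Rice formula, in the form given by Aza\"is and Wschebor
\cite[Theorems~6.2 and~6.3]{AW}.

\begin{fact}\label{fact:KR}
Let $V\subseteq\R^d$ be open and let $F:V\to\R^d$ be a Gaussian field with $C^1$
paths which almost surely has no zero at which the Jacobian $\det DF$ vanishes.
Suppose that for all distinct $x_1,\ldots,x_k\in V$ the vector
$(F(x_1),\ldots,F(x_k))$ is non-degenerate, with density $\psi_{x_1,\ldots,x_k}$.
Then the number $N$ of zeros of $F$ in a Borel set $B\subseteq V$ satisfies
\[ \E(N)_k=\int_{B^k}\E\Big[\prod_{j=1}^k|\det DF(x_j)|\,\Big|\,
F(x_1)=\cdots=F(x_k)=0\Big]\,\psi_{x_1,\ldots,x_k}(0)\,dx. \]
\end{fact}

To apply this to $f$, we fix some notation for the rest of the paper. For a
polynomial $p$ with real or complex coefficients, $\|p\|$ is the $\ell^2$ norm
of its coefficient vector. With this norm the real polynomials of degree at most
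$n$ form a Euclidean space $\cP_n$, and $f$ is a standard Gaussian vector in
$\cP_n$. Let $n\geq2k$, let $\bz=(z_1,\ldots,z_k)$ be a tuple of distinct points
of $\HH$, and define the real-linear map
\[ T:\cP_n\to\C^k=\R^{2k},\qquad Tp:=(p(z_1),\ldots,p(z_k)). \]
Put $K:=\ker T$. Every $p\in K$ vanishes at the $2k$ distinct points
$z_1,\bar z_1,\ldots,z_k,\bar z_k$. Hence $T$ is injective on the
$2k$-dimensional subspace $\cP_{2k-1}$, and so $T$ is onto. Thus the covariance
matrix
\[ \Sigma:=TT^{*} \]
of $Tf$ is positive definite. Conditioned on $Tf=0$, the polynomial $f$ is a
standard Gaussian vector in $K$. We define
\begin{equation}\label{eq:rho}
\rho_k(\bz):=\frac{\alpha_k(\bz)}{(2\pi)^k(\det\Sigma)^{1/2}},
\quad\text{where}\quad
\alpha_k(\bz):=\E\Big[\prod_{j=1}^k|f'(z_j)|^2\,\Big|\,Tf=0\Big].
\end{equation}

\begin{lemma}\label{lem:moments}
If $n\geq2k$ and $N$ is the number of roots of $f$ in a Borel set
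$B\subseteq\HH$, then
\[ \E(N)_k=\int_{B^k}\rho_k(\bz)\,d\bz, \]
where $d\bz$ is Lebesgue measure on $\C^k$.
\end{lemma}

\begin{proof}
Regard $f$ as a field from $\HH$ to $\R^2$. By the Cauchy--Riemann equations its
Jacobian is $|f'|^2$. Almost surely $f$ has no multiple root, because its
discriminant is a non-zero polynomial in $\eps_0,\ldots,\eps_n$. We have just
seen that $Tf$ is non-degenerate, and its density at $0$ is
$(2\pi)^{-k}(\det\Sigma)^{-1/2}$. Now apply Fact~\ref{fact:KR}.
\end{proof}

\section{Passing to the limit in the moments}

In this section we deduce Theorems~\ref{thm:main} and~\ref{thm:joint} from
Lemma~\ref{lem:bound}. Given that lemma, we only need the limit of $\rho_k$ at
fixed angles, with no rate and no uniformity.

\begin{lemma}\label{lem:limit}
Fix $t_1,\ldots,t_k\in\R$ and distinct $\theta_1,\ldots,\theta_k\in(0,\pi)$, and
let $z_j=(1+t_j/n^2)e^{i\theta_j}$. Then $n^{-2k}\rho_k(\bz)\to(12\pi)^{-k}$ as
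$n\to\infty$.
\end{lemma}

\begin{proof}
Define Gaussian vectors $X,Y\in\C^k$ by
\begin{align*}
X_j&:=n^{-1/2}f(z_j)=n^{-1/2}\sum_{m=0}^n\eps_mz_j^m,\\
Y_j&:=n^{-3/2}\Big(z_jf'(z_j)-\frac n2f(z_j)\Big)
=n^{-1/2}\sum_{m=0}^n\eps_m\Big(\frac mn-\frac12\Big)z_j^m.
\end{align*}
If $\phi$ is a fixed polynomial, $\theta\in\R$ is fixed and
$u=(1+O(n^{-2}))e^{i\theta}$, then
\begin{equation}\label{eq:sum}
\frac1n\sum_{m=0}^n\phi(m/n)u^m\longrightarrow
\begin{cases}\int_0^1\phi(x)\,dx&\text{if }e^{i\theta}=1,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, $u^m=e^{im\theta}+O(1/n)$ uniformly for $0\leq m\leq n$, so we may assume
$u=e^{i\theta}$. The first case is then a Riemann sum, and the second follows by
summation by parts, since the partial sums of $e^{im\theta}$ are bounded.

Each of the second moments $\E\,W\overline{W'}$ and $\E\,WW'$, where
$W\in\{X_j,Y_j\}$ and $W'\in\{X_l,Y_l\}$, is a sum as in \eqref{eq:sum}, with
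$u=z_j\bar z_l$ and $u=z_jz_l$ respectively. As the angles are distinct and lie
in $(0,\pi)$, the first case of \eqref{eq:sum} occurs only for $u=z_j\bar z_j$.
The polynomial $\phi$ is $1$, $x-\frac12$ or $(x-\frac12)^2$, and these have
integrals $1$, $0$ and $\frac1{12}$. So the covariance matrix of
$(X,Y)\in\R^{2k}\times\R^{2k}$ converges to
\[ \begin{pmatrix}\frac12I_{2k}&0\\0&\frac1{24}I_{2k}\end{pmatrix}. \]

In particular $\Sigma/n\to\frac12I_{2k}$, so the denominator in \eqref{eq:rho} is
$(1+o(1))(\pi n)^k$. Moreover, conditioned on $X=0$, the vector $Y$ is a centered
Gaussian whose covariance matrix, a Schur complement, tends to
$\frac1{24}I_{2k}$. Gaussian moments are polynomials in the covariances, so
\[ \E\Big[\prod_{j=1}^k|Y_j|^2\,\Big|\,X=0\Big]\to12^{-k}. \]
When $X=0$ we have $|f'(z_j)|^2=n^3|Y_j|^2/|z_j|^2$. Hence
$\alpha_k(\bz)=(1+o(1))(n^3/12)^k$, and dividing gives the lemma.
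\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:joint}]
Let $A\subseteq\R\times(0,\pi)$ be a bounded Borel set of area $|A|$, and let
$N_n(A)$ be the number of roots of $f$ of the form $(1+t/n^2)e^{i\theta}$ with
$(t,\theta)\in A$. For large $n$, Lemma~\ref{lem:moments} and the substitution
$z_j=(1+t_j/n^2)e^{i\theta_j}$ give
\[ \E(N_n(A))_k=\int_{A^k}n^{-2k}\rho_k(\bz)
\prod_{j=1}^k\Big(1+\frac{t_j}{n^2}\Big)\,dt_j\,d\theta_j. \]
By Lemma~\ref{lem:bound} the integrand is bounded uniformly in $n$. By
Lemma~\ref{lem:limit} it tends to $(12\pi)^{-k}$ whenever the $\theta_j$ are
distinct, and hence almost everywhere. The bounded convergence theorem now gives
\[ \E(N_n(A))_k\to\Big(\frac{|A|}{12\pi}\Big)^k\qquad\text{for every }k\geq1. \]
Using the first part of Fact~\ref{fact:poisson}, we conclude that
\[ \E\,N_n(A)\to\frac{|A|}{12\pi}\qquad\text{and}\qquad
\PP(N_n(A)=0)\to e^{-|A|/(12\pi)}. \]
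By Lemma~\ref{lem:real}, both limits remain true for bounded Borel sets
$A\subseteq\R\times[0,\pi]$, where real roots are counted too. The second part
of Fact~\ref{fact:poisson} then gives Theorem~\ref{thm:joint}. It also gives
Theorem~\ref{thm:main}, since for bounded $U\subseteq\R$ and large $n$ we have
$\nu_n(U)=N_n(U\times[0,\pi])$.\footnote{Erasing multiplicities leaves the
probability that $\nu_n(U)=0$ unchanged and cannot increase $\E\,\nu_n(U)$. So
the conclusion holds equally for the set $\{n^2(|\zeta|-1):f(\zeta)=0\}$.}
\end{proof}

\section{Bounding the numerator}

It remains to prove Lemma~\ref{lem:bound}. From now on we fix $n\geq2k$ and
distinct points $z_1,\ldots,z_k\in\HH$. We bound both parts of the quotient
\eqref{eq:rho} in terms of the numbers
\[ s_j:=\max\{|p'(z_j)|:p\in K,\ \|p\|\leq1\},\qquad 1\leq j\leq k. \]
These are positive, because $\prod_l(w-z_l)(w-\bar z_l)$ belongs to $K$ and has
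simple roots. We need to know nothing else about their size.

\begin{lemma}\label{lem:numerator}
We have $\alpha_k(\bz)\leq2^kk!\prod_{j=1}^ks_j^2$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $K$. The linear map $p\mapsto p'(z_j)$
from $K$ to $\R^2$ has operator norm $s_j$. Therefore $g'(z_j)$ has the law of
$MG$, where $G$ is a standard Gaussian vector in $\R^2$ and $M$ is a $2\times2$
matrix of operator norm $s_j$. It follows that
\[ \E|g'(z_j)|^{2k}\leq s_j^{2k}\,\E|G|^{2k}=2^kk!\,s_j^{2k}. \]
By H\"older's inequality,
\[ \alpha_k(\bz)=\E\prod_{j=1}^k|g'(z_j)|^2
\leq\prod_{j=1}^k\big(\E|g'(z_j)|^{2k}\big)^{1/k}
\leq2^kk!\prod_{j=1}^ks_j^2.\qedhere \]
\end{proof}

\section{Bounding the determinant}

We now show that the same product appears in a lower bound for the denominator.
For this we use the following inequality.

\begin{lemma}\label{lem:division}
Let $z\in\C$ and let $p(w)=(w-z)q(w)$, where $q$ is a complex polynomial of
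degree less than $n$. Then $\|q\|\leq n\|p\|$.
\end{lemma}

\begin{proof}
Write $p=\sum_mb_mw^m$ and $q=\sum_mc_mw^m$, so that $b_m=c_{m-1}-zc_m$ for
$0\leq m\leq n$, with $c_{-1}=c_n=0$. If $|z|\leq1$ then
$|c_{m-1}|\leq|b_m|+|c_m|$, and so $|c_m|\leq|b_{m+1}|+\cdots+|b_n|$. If
$|z|\geq1$ then $|c_m|\leq|b_m|+|c_{m-1}|$, and so
$|c_m|\leq|b_0|+\cdots+|b_m|$. In either case, Cauchy--Schwarz shows that each
of $c_0,\ldots,c_{n-1}$ has modulus at most $\sqrt n\,\|p\|$.
\end{proof}

\begin{lemma}\label{lem:det}
We have $(\det\Sigma)^{1/2}\geq(4kn^2)^{-k}\prod_{j=1}^ks_j^2$.
\end{lemma}

\begin{proof}
For each $j$, choose $p_j\in K$ with $\|p_j\|\leq1$ and $|p_j'(z_j)|=s_j$, and
define the complex polynomial
\[ q_j(w):=\frac{s_j}{p_j'(z_j)}\cdot\frac{p_j(w)}{w-z_j}. \]
Then $q_j(z_j)=s_j$, and $q_j$ vanishes at the other $2k-1$ of the points
$z_1,\bar z_1,\ldots,z_k,\bar z_k$. By Lemma~\ref{lem:division},
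$\|q_j\|\leq n$.

Given $a\in\C^k$, the polynomial $q=\sum_ja_jq_j$ satisfies $q(z_j)=s_ja_j$ and
$q(\bar z_j)=0$ for all $j$. Therefore
\[ (Ra)(w):=q(w)+\overline{q(\bar w)} \]
is a polynomial with real coefficients that takes the value $s_ja_j$ at $z_j$,
and
\[ \|Ra\|\leq2\|q\|\leq2n\sum_{j=1}^k|a_j|\leq2n\sqrt k\,|a|. \]
In other words, $R:\R^{2k}\to\cP_n$ is a real-linear map of operator norm at most
$2n\sqrt k$, and $TR$ is the diagonal matrix $S$ with entries
$s_1,s_1,\ldots,s_k,s_k$. In the positive semidefinite order, this gives
\[ S^2=TRR^*T^*\preceq4kn^2\,TT^*=4kn^2\,\Sigma. \]
Taking determinants, we obtain $\prod_js_j^4\leq(4kn^2)^{2k}\det\Sigma$.
\end{proof}

\section{Proof of Lemma~\ref{lem:bound}}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
When we insert Lemmas~\ref{lem:numerator} and~\ref{lem:det} into \eqref{eq:rho},
the numbers $s_j$ cancel:
\[ \rho_k(\bz)\leq\frac{2^kk!\prod_js_j^2}{(2\pi)^k(4kn^2)^{-k}\prod_js_j^2}
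=k!\,(4k/\pi)^k\,n^{2k}.\qedhere \]
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:joint}.

\end{document}
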